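# The spectrum of the linear removal threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox and Wigderson asked whether the minimum-degree threshold for linear bounds in the graph removal lemma takes only finitely many values on $r$-chromatic graphs. Gishboliner, Jin and Sudakov showed that it takes three values when $r=3$. We show that it takes infinitely many values for every $r\ge4$, by computing an infinite sequence of thresholds exactly. We also find the two smallest and the two largest values, and characterize the graphs attaining the smallest. Finally, we show that neither the linear nor the polynomial removal threshold is monotone.

## 1. Introduction

Let $H$ be a graph on $h$ vertices. For an $n$-vertex graph $G$, let $N_H(G)$ be the number of labelled copies of $H$ in $G$. Let $\operatorname{rem}_H(G)$ be the least number of edges whose deletion makes $G$ $H$-free. The *linear removal threshold* $\delta_{\rm lin}(H)$ is the infimum of those $\gamma$ for which there is a constant $C$ such that
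$$\operatorname{rem}_H(G)/n^2\le C\,N_H(G)/n^h\qquad\text{whenever }\delta(G)\ge\gamma n.$$
Replacing the right side by $C(N_H(G)/n^h)^{1/C}$ defines the *polynomial removal threshold* $\delta_{\rm poly}(H)$. Both were introduced by Fox and Wigderson [5].

Throughout, $r\ge 3$, $s=r-3$, and
$$\Lambda_r(x)=1-\Big(s+\frac1{1-x}\Big)^{-1}.$$
This function is strictly increasing, and
$$\Lambda_r(\tfrac14)=\tfrac{3r-8}{3r-5},\quad \Lambda_r(\tfrac13)=\tfrac{2r-5}{2r-3},\quad \Lambda_r(\tfrac{10}{29})=\tfrac{19r-47}{19r-28},\quad \Lambda_r(\tfrac12)=\tfrac{r-2}{r-1}.$$
An edge is *critical* if deleting it lowers the chromatic number.

### Previous results

Fox and Wigderson proved that $\delta_{\rm lin}(K_r)=\delta_{\rm poly}(K_r)=\Lambda_r(1/3)$. Gishboliner, Jin and Sudakov [7] proved that every $r$-chromatic graph $H$ satisfies
$$\Lambda_r(1/4)\le\delta_{\rm lin}(H)\le\Lambda_r(1/2),\tag{1}$$
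with equality on the right if $H$ has no critical edge.

The chromatic threshold takes just three values on $r$-chromatic graphs [1]. Fox and Wigderson asked whether the removal thresholds also take finitely many values for each $r$. The case $r=3$ was solved in [7]: $\delta_{\rm poly}$ takes infinitely many values, while $\delta_{\rm lin}$ takes exactly the values $1/4,1/3,1/2$. The question for $\delta_{\rm lin}$ was left open for all $r\ge4$. The authors of [7] also asked whether the two thresholds are monotone under taking subgraphs. For the homomorphism threshold, the corresponding questions were recently answered by Gishboliner, Huang and Liu [6].

### New results

**Theorem 1.** For all $r\ge4$ and $k\ge5$ there is an $r$-chromatic graph $H_{r,k}$ with a critical edge such that
$$\delta_{\rm lin}(H_{r,k})=\Lambda_r(\tau_k),\qquad\text{where }\ \tau_k=\frac{k^2-5}{3k^2-k-12}.$$

The numbers $\tau_k$ decrease strictly from $\tau_5=10/29$ to $1/3$. So the question of Fox and Wigderson on $\delta_{\rm lin}$ has a negative answer for every $r\geq4$.

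Call an $r$-chromatic graph *pentagonal* if one can delete $r-3$ independent sets from it to leave a triangle-free graph that becomes bipartite after the deletion of one edge. That edge is then critical.

**Theorem 2.** Let $H$ be an $r$-chromatic graph with a critical edge.

- (a) If $H$ is pentagonal, then $\delta_{\rm lin}(H)=\frac{3r-8}{3r-5}$.
- (b) Otherwise $\frac{2r-5}{2r-3}\le\delta_{\rm lin}(H)\le\frac{19r-47}{19r-28}$, with equality on the left if $K_r\subseteq H$.

Thus, for $r\ge4$, the values of $\delta_{\rm lin}$ on $r$-chromatic graphs form an infinite subset of
$$\Big\{\frac{3r-8}{3r-5}\Big\}\cup\Big[\frac{2r-5}{2r-3},\frac{19r-47}{19r-28}\Big]\cup\Big\{\frac{r-2}{r-1}\Big\},$$
and all four displayed numbers are attained. We do not determine all the values in the middle interval.

**Theorem 3.** Passing to an induced subgraph with the same chromatic number $r$ can increase $\delta_{\rm lin}$ for every $r\ge4$, and can increase $\delta_{\rm poly}$ for every $r\ge3$.

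### Method

We follow the strategy that Huang, Rong and Shangguan [11] used for homomorphism thresholds. Above degree $\frac{2r-5}{2r-3}n$, every $K_r$ contains a *heavy* edge, one lying in $\Omega(n^{r-2})$ copies of $K_r$. (This fact goes back to [5].) After discarding the heavy edges, one can apply the structure theory of dense $K_r$-free graphs.

In our setting, discarding heavy edges has only linear cost. What remains is to decide when the copies of $H$ in a dense $K_r$-free graph can all depend on a negligible set of vertices. We turn this into a weighted independent transversal problem on Andrásfai graphs, which we solve exactly.

## 2. Weighted graphs

We write $F\to G$ if there is a homomorphism from $F$ to $G$, and $\vee$ for the join. The common neighbourhood of a set $Q$ is $N(Q)$, and $N(\emptyset)$ is the whole vertex set.

A *weighted graph* is a finite graph $\Gamma$ with weights $w:V\to[0,\infty)$, not all zero. A vertex is *null* if its weight is zero and *positive* otherwise. A clique is positive if all its vertices are. The positive vertices induce the subgraph $\Gamma^+$. Put
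$$d(\Gamma)=\min_{v\in V} w(N(v))/w(V),$$
where the minimum includes the null vertices.

A vertex $v$ *misses* the vertices outside $N(v)$, including itself. We call $\Gamma$ *normalized* if the largest weight missed by a vertex is $1$. In that case
$$d(\Gamma)>\Lambda_r(x)\iff w(V)>s+\frac1{1-x}.$$
If $D$ is normalized, then giving each vertex of $K_s$ weight $1$ yields $d(K_s\vee D)=\Lambda_r(d(D))$. We always weight $K_s\vee D$ in this way, after normalizing $D$.

Greedy selection gives the following fact.

**(G)** In a normalized graph, a set of weight greater than $j-1$ contains a positive $K_j$. Any smaller positive clique in the set extends to such a $K_j$.

We use four known theorems. They apply to weighted graphs because the degree conditions are strict: perturb the weights to positive rationals and take a blow-up.

**(T1)** (Andrásfai–Erdős–Sós [3].) A $K_{m+1}$-free graph with $d(\Gamma)>1-1/(m-1/3)$ is $m$-colourable.

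**(T2)** (Illingworth [12].) If $d(\Gamma)>1-1/(s+4/3)$ and the common neighbourhood of every $s$-clique is bipartite, then $\Gamma$ is $(s+2)$-colourable.

**(T3)** (Goddard–Lyle [8]; see also [15].) If $\Gamma$ is $K_r$-free and $d(\Gamma)>\Lambda_r(1/3)$, then $\Gamma\to K_s\vee R$ for some triangle-free graph $R$.

The *Andrásfai graph* $A_k$ has vertex set $\mathbb Z_{3k-1}$, with $i\sim j$ when $j-i\in\{k,\dots,2k-1\}$. It is triangle-free and 3-colourable. Also $A_2\cong C_5$, and $A_{k+1}$ contains $A_k$.

**(T4)** (Brandt–Thomassé [4]; see [14] for a proof.) A triangle-free graph $R$ with $d(R)>1/3$ has a vertex-surjective homomorphism to an Andrásfai graph or a Vega graph.

The usual statement is that a maximal triangle-free graph with $\delta>n/3$ is a blow-up, with nonempty classes, of one of these twin-free graphs. To obtain (T4), make $R$ maximal triangle-free before blowing it up.

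We need only one fact about Vega graphs [13, Section 4]. Each has a parameter $i\ge2$, has at most $3i+7$ vertices, and has a $\kappa$-regular blow-up on $3\kappa-1$ vertices for some $\kappa\ge9i-8$. If $R$ maps onto this Vega graph, then averaging the neighbourhood weights with the multiplicities of the regular blow-up gives
$$d(R)\le\frac{\kappa}{3\kappa-1}\le\frac13+\frac1{3(27i-25)}\le\frac{10}{29}.\tag{2}$$

The next lemma is the weighted form of the heavy-edge lemma of [5, 11].

**Lemma 4.** Let $m\ge2$. Suppose every vertex of $\Gamma$ misses weight at most $1$, and $w(V)>m-3/2$. If $\Gamma$ contains $K_m$, then it contains a $K_m$ with at most two null vertices.

*Proof.* Take a $K_m$ with the least possible number $z$ of null vertices, and suppose $z\ge3$. The common neighbourhood $L$ of its positive vertices has weight greater than $z-3/2$. Every positive vertex of $L$ misses at least two of the $z$ null vertices, since otherwise it could replace one of them. Hence $z\ge2w(L)>2z-3$, a contradiction. ∎

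## 3. From weighted graphs to removal

Let $H$ be $r$-chromatic with a critical edge. The *patterns* of $H$ are the following rooted graphs:

- $K_r$, with two vertices as roots;
- if $H$ is pentagonal, also $K_s\vee C_5$, rooted at two adjacent vertices of $C_5$.

A weighted graph is *$H$-light* if it has no copy of a pattern in which all non-root vertices are positive.

**Lemma 5.** Let $\Lambda_r(1/4)\le\beta<1$. Suppose that $H\to\Gamma$ implies $H\to\Gamma^+$ for every $H$-light weighted graph $\Gamma$ with $d(\Gamma)>\beta$. Then $\delta_{\rm lin}(H)\le\beta$.

*Proof.* Fix $\xi>0$ with $\beta+4\xi\le1$. Choose $q$ large, and then $\alpha>0$ small. Implicit constants may depend on these choices. Let $\delta(G)\ge(\beta+4\xi)n$. Since $\operatorname{rem}_H(G)\le N_H(G)$, we may assume that $n$ is large.

We use a standard consequence of Jensen's inequality. Suppose that a proportion $p$ of the maps $V(F)\to V(G)$ are homomorphisms, possibly with the images of some roots prescribed. After a non-root vertex of $F$ is replaced by $j$ twins, the proportion is at least $p^j$. Non-injective maps account for a proportion $O(1/n)$.

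Call an edge of $G$ *heavy* if, for some pattern $P$, it is the root edge of at least $\alpha n^{v(P)-2}$ labelled copies of $P$. We claim that every heavy edge lies in $\Omega(n^{h-2})$ copies of $H$.

Suppose $P=K_r$. Any $r-2$ vertices of $G$ have $\Omega(n)$ common neighbours. So we may add to $P$ a vertex adjacent to its non-roots, keeping a positive proportion of rooted copies. If $xy$ is critical, then $H-xy$ has an $(r-1)$-colouring in which $x$ and $y$ have the same colour. Thus $H$ maps to the enlarged pattern with only $x,y$ going to the roots. Duplicating non-roots proves the claim in this case.

Suppose $P=K_s\vee C_5$. Let $F$ be the triangle-free graph in the definition of pentagonal, and let $F-xy$ have bipartition $(X,Y)$. As $F$ is not bipartite, we may assume $x,y\in X$. The classes
$$\{x\},\quad\{y\},\quad Y\cap N(y),\quad X\setminus\{x,y\},\quad Y\setminus N(y)$$
define a homomorphism $F\to C_5$. So $H\to P$ with only $x,y$ going to the roots, and the claim follows again.

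The number $m$ of heavy edges is therefore $O(N_H(G)/n^{h-2})$. Let $Z$ be the set of vertices incident with more than $\xi n$ heavy edges, so $|Z|\le2m/(\xi n)$. Obtain $G'$ by deleting all heavy edges and all vertices of $Z$. This removes $O(m)$ edges, so we are done if $G'$ is $H$-free. We are also done if $|Z|>\xi n$, since then $m=\Omega(n^2)$.

We may thus assume that $\delta(G')\ge(\beta+2\xi)n$, and that $G'$ contains a copy of $H$ with vertex set $X$. Let $Y$ be a uniformly random $q$-subset of $V(G')\setminus X$. Weight $\Gamma=G'[X\cup Y]$ by $0$ on $X$ and $1$ on $Y$. By Hoeffding's inequality and a union bound, $d(\Gamma)>\beta$ with probability at least $3/4$.

No edge of $G'$ is heavy. Exposing the roots first, we see that the expected number of copies of a pattern $P$ in $\Gamma$ with all non-roots in $Y$ is at most $\alpha(2(h+q))^{v(P)}$. Hence $\Gamma$ is $H$-light with probability at least $3/4$.

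By hypothesis, $H\to G[Y]$ with probability at least $1/2$. So some homomorphic image $H'$ of $H$ has $\Omega(n^{v(H')})$ copies in $G$. Duplicating vertices gives $N_H(G)=\Omega(n^h)$, which suffices because $\operatorname{rem}_H(G)\le n^2$. ∎

**Lemma 6.** Let $\Gamma$ be a weighted graph with $H\to\Gamma$. Then $\delta_{\rm lin}(H)\ge d(\Gamma)$ in each of the following cases.

- (a) Every homomorphism $H\to\Gamma$ sends at least three vertices of $H$ to null vertices.
- (b) $\Gamma$ has just one null vertex, and every homomorphism $H\to\Gamma$ sends at least two vertices of $H$ to it.

*Proof.* Let $G$ be an $n$-vertex blow-up of $\Gamma$ in which null vertices have classes of size $\eta n$, and the other classes have sizes proportional to their weights. Then $\delta(G)\ge(d(\Gamma)-O(\eta))n$. Also $N_H(G)$ is $O(\eta^3n^h)$ in case (a) and $O(\eta^2n^h)$ in case (b).

Lift a fixed homomorphism $H\to\Gamma$ to a uniformly random copy of $H$ in $G$. Any given edge is used with probability $O(1/(\eta^2n^2))$ in case (a) and $O(1/(\eta n^2))$ in case (b). So $\operatorname{rem}_H(G)$ is $\Omega(\eta^2n^2)$ and $\Omega(\eta n^2)$ respectively. Let $\eta\to0$. ∎

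## 4. Transversals in Andrásfai graphs

Let $k\ge2$. Every nonzero residue modulo $3k-1$ is a sum of three elements of $\{k,\dots,2k-1\}$. So any two distinct vertices of $A_k$ are joined by a walk of length three. This gives:

**(A)** Every homomorphism from $A_k$ to a triangle-free graph is injective. In particular, every endomorphism of $A_k$ is an automorphism.

Call an edge $ij$ of $A_k$ *outer* if $j-i=\pm k$, and *inner* otherwise. Each vertex is incident with $k-2$ inner edges.

The neighbourhoods of $i-k$, $i$ and $i+k$ together cover $i$ twice and every other vertex once. Consequently, for real numbers $w_i,t_i,M$ and $\Sigma=\sum_it_i$, the system
$$\sum_iw_i=3M,\qquad \sum_{j\sim i}w_j=M+1+t_i\quad\text{for all }i\tag{3}$$
is equivalent to
$$M=3k-1+\Sigma,\qquad w_i=3+t_{i-k}+t_i+t_{i+k}\quad\text{for all }i.\tag{4}$$

For $k\ge5$ we have
$$\tau_k=\frac13+\frac1{3M_k},\qquad\text{where }\ M_k=3k+8+\frac{12}{k-3}.$$
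The sequence $M_k$ increases strictly from $M_5=29$. Put $\tau_4=10/29$ and $\tau_1=\tau_2=\tau_3=1/3$.

**Proposition 7.** Let $k\ge1$. If a weighted graph $R$ has a vertex-surjective homomorphism to $A_k$ and $d(R)>\tau_k$, then $R^+$ contains $A_k$.

The proof uses Haxell's alternating tree argument [10], which we include in the form needed. An *independent transversal* of a vertex-partitioned graph is an independent set with one vertex in each part.

**Lemma 8.** Let a graph $J$ be partitioned into nonempty independent sets $V_i$ $(i\in S)$, with no independent transversal. Then there is a tree $T$ on a subset of $S$, and for each $ij\in E(T)$ an edge of $J$ between $V_i$ and $V_j$, such that every vertex of $\bigcup_{i\in V(T)}V_i$ has a neighbour among the ends of these edges.

*Proof.* Fix a largest collection of parts having an independent transversal, and a part $V_*$ outside it. A *configuration* consists of an independent transversal $P$ of this collection and vertices $x_1,\dots,x_m$, with $m\ge0$, such that for each $j$:

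- the set $Y_j=N_J(x_j)\cap P$ is nonempty;
- $x_j$ lies in $V_*$ or in a part meeting $Y_1\cup\dots\cup Y_{j-1}$;
- $x_j$ has no neighbour in $\{x_1,\dots,x_{j-1}\}\cup Y_1\cup\dots\cup Y_{j-1}$.

The sets $Y_j$ are disjoint, so there are finitely many configurations. Choose one with $(|Y_1|,\dots,|Y_m|,\infty)$ lexicographically least. The edges $x_jy$ with $y\in Y_j$ project to a tree on $V_*$ and the parts meeting $\bigcup Y_j$.

Suppose that a vertex $x$ in these parts has no neighbour among the ends of these edges. Then $x$ has no neighbour in $P$, since otherwise appending it gives a smaller configuration. By maximality of the collection, $x\notin V_*$. So $x$ lies in the part of some $y\in Y_j$. Replace $y$ by $x$ in $P$. This leaves $Y_1,\dots,Y_{j-1}$ unchanged and removes $y$ from $Y_j$.

If $Y_j$ is still nonempty, truncating at $x_j$ gives a smaller configuration. Otherwise $x_j$ has no neighbour in the new $P$, and we repeat the exchange with $x_j$ in place of $x$, using the sequence $x_1,\dots,x_{j-1}$. The index decreases each time, so we reach a contradiction. ∎

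*Proof of Proposition 7.* The case $k=1$ is trivial, so let $k\ge2$. Write $d(R)=1/3+1/(3M)$ and scale the total weight to $3M$. Every neighbourhood then has weight at least $M+1$.

Let $V_i$ be the set of positive vertices mapped to $i$, let $w_i=w(V_i)$, and define $t_i$ by (3). Surjectivity gives $t_i\ge0$, and then (4) shows that each $V_i$ is nonempty.

Define a graph $J$ by joining $u\in V_i$ to $v\in V_j$ when $ij\in E(A_k)$ but $uv\notin E(R)$. The $J$-neighbourhood of a vertex of $V_i$ has weight at most $t_i$. An independent transversal of $J$ gives a copy of $A_k$ in $R^+$, so suppose there is none. We show that $k\ge4$ and
$$\Sigma\ge18\ \text{ if }k=4,\qquad \Sigma\ge9+\frac{12}{k-3}\ \text{ if }k\ge5.\tag{5}$$
By (4), this contradicts $d(R)>\tau_k$.

**Two inequalities.** Let $S$ be a minimal set of indices whose parts have no independent transversal. For $i\in S$, the $J$-neighbourhoods of an independent transversal on $S\setminus\{i\}$ cover $V_i$. Hence $w_i\le\sum_{j\in S,\,j\sim i}t_j$. Using (4) to cancel the outer neighbours, we get
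$$\sum_{j\in S:\ ij\text{ inner}}t_j\ \ge\ 3+t_i\qquad(i\in S).\tag{6}$$

Next, Lemma 8 applied to $S$ gives a tree $T\subseteq A_k$ with
$$\sum_{i\in V(T)}w_i\le\sum_{i\in V(T)}\deg_T(i)\,t_i.$$
By (4), each outer edge $ij$ of $T$ contributes $t_i+t_j$ to both sides. Let $e_i$ be the number of inner edges of $T$ at $i$. Cancelling these contributions gives $\sum_{i\in V(T)}(e_i-1)t_i\ge3v(T)$.

The same inequality holds for some component $T'$ of the forest obtained from $T$ by deleting its outer edges. This component cannot be a single vertex. Since $\sum_{i\in V(T')}(e_i-1)=v(T')-2$, we obtain
$$\sum_{i\in V(T')}(e_i-1)(t_i-3)\ge6,\qquad\text{where }\ 0\le e_i-1\le k-3.$$
Put $B=\{i\in S:t_i>3\}$ and $U=\sum_{i\in B}(t_i-3)$. It follows that $k\ge4$ and
$$U\ge\frac6{k-3}.\tag{7}$$

**The case $k\ge5$.** Since $6/(k-3)\le3$, it suffices by (7) to prove that $\Sigma\ge\min\{9+2U,\,12+U,\,15\}$.

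If $B=\{b\}$, then (6) gives $\Sigma\ge3+2t_b=9+2U$.

Suppose $B=\{b,c\}$. If $b\sim c$, their neighbourhoods are disjoint, and (6) gives $\Sigma\ge6+t_b+t_c=12+U$. Otherwise (6) gives $\Sigma\ge t_b+t_c+(3+t_b)>12+U$.

If $|B|\ge4$, then $\Sigma\ge12+U$ directly.

Suppose $|B|=3$. If some vertex of $B$ has no neighbour in $B$, then (6) gives $\Sigma>9+6$. Otherwise $B$ induces a path $abc$ in $A_k$. Assume $\Sigma<15$, so that $\rho=\Sigma-t_a-t_b-t_c<6$.

Take an independent transversal on $S\setminus B$, and delete its $J$-neighbours from $V_a,V_b,V_c$. This deletes total weight at most $\rho$, and leaves sets $V'_a,V'_b,V'_c$ with no independent transversal. All three are nonempty, since $w_a,w_b,w_c>6$. There are no $J$-edges between $V'_a$ and $V'_c$. Hence every vertex of $V'_b$ is $J$-adjacent to all of $V'_a$ or to all of $V'_c$.

Now $w(V'_a)+w(V'_b)\ge6+t_a+t_b-\rho>t_a+t_b$, so $J$ is not complete between $V'_a$ and $V'_b$. The same holds for $V'_c$ and $V'_b$. Thus both kinds of vertex occur in $V'_b$, and
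$$w(V'_a)\le t_b,\qquad w(V'_c)\le t_b,\qquad w(V'_b)\le t_a+t_c.$$
The left sides sum to at least $9+t_a+t_b+t_c-\rho$. Therefore $\rho+t_b\ge9$, and $\Sigma\ge9+t_a+t_c>15$, a contradiction.

**The case $k=4$.** The inner edges form an 11-cycle. If $S$ is the whole cycle, summing (6) gives $\Sigma\ge33$. Otherwise, let $a_1,\dots,a_m$ be the values $t_i$ along a maximal arc of this cycle contained in $S$, and put $a_0=a_{m+1}=0$. By (6), $a_{i-1}+a_{i+1}\ge3+a_i$ for $1\le i\le m$. These inequalities force $m\ge3$, and summing them gives $a_2+\dots+a_{m-1}\ge3m$. This proves (5) when $m\ge6$. The other cases are as follows.

- If $m=3$, then $\Sigma\ge3+2a_2\ge21$.
- If $m=4$, then $\Sigma\ge(a_1+a_3)+(a_2+a_4)\ge6+a_2+a_3\ge18$.
- If $m=5$, the first two inequalities give $a_3\ge6$, so $a_2+a_4\ge9$. Hence $\Sigma\ge(a_1+a_3)+(a_3+a_5)+(a_2+a_4-a_3)\ge9+a_2+a_4\ge18$. ∎

For $k\ge5$, the bound in Proposition 7 is sharp.

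**Proposition 9.** For $k\ge5$ there is a triangle-free weighted graph $D_k$ with exactly one null vertex such that $d(D_k)=\tau_k$, $A_k\subseteq D_k$, and $A_k\not\to D_k^+$.

*Proof.* Let $u=6/(k-3)$, and let $I=\{k+1,\dots,2k-2\}$ be the set of inner neighbours of $0$. Put $t_0=3+u$, put $t_a=u$ for $a\in I$, and let all other $t_i$ be zero. Define $w_i$ and $M$ by (4). Then $M=M_k$. As $I\cup\{0\}$ spans no outer edge,
$$w_a=3+u=t_0\quad(a\in I),\qquad w_0=6+u=(k-2)u.$$

For each $a\in I$, add a vertex $0_a$ of weight $u$ with neighbourhood $N(0)\setminus\{a\}$. Then make $0$ null, and call the result $D_k$.

Compared with (3), each $0_a$ loses neighbourhood weight $w_a=t_0$, and each $a\in I$ loses $u=t_a$. No other vertex loses anything. Hence $d(D_k)=(M_k+1)/(3M_k)=\tau_k$.

Sending each $0_a$ to $0$ gives a projection $D_k\to A_k$. By (A), its composition with any homomorphism $A_k\to D_k^+$ is an automorphism. The image of such a homomorphism would therefore contain some $0_a$ together with an edge from $0_a$ to $a$. That edge does not exist. ∎

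**Proposition 10.** Let $k\ge5$, and let $\Gamma$ be a $K_r$-free weighted graph with $d(\Gamma)>\Lambda_r(\tau_k)$. Then either $\Gamma\to\Gamma^+$, or $k\ge6$ and $\Gamma\to K_s\vee A$ for a triangle-free graph $A$ with fewer than $3k-1$ vertices.

*Proof.* Normalize $\Gamma$. By (T3), its vertex set splits into independent sets $I_1,\dots,I_s$ and a set inducing a triangle-free graph $R$. By (G), $w(R)\le2$. So $I_1\cup\dots\cup I_s$ has weight greater than $s-1$ and contains a positive $s$-clique $Q$. This clique meets every $I_j$, so $N(Q)\subseteq V(R)$.

Reweight $R$ by making its vertices outside $N(Q)$ null. Its total weight is greater than $1/(1-\tau_k)$, and each vertex still misses weight at most $1$. Thus $d(R)>\tau_k$, and $\Gamma^+$ contains $K_s\vee R^+$. Let $A$ be the graph given by (T4) for $R$. Then $\Gamma\to K_s\vee A$.

If $A$ is a Vega graph with parameter $i$, then (2) gives $k\ge6$ and $27i-25<M_k\le3k+12$. Hence $v(A)\le3i+7<3k-1$.

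Now let $A=A_j$. If $j\ge k$ or $k=5$, then $\tau_j\le\tau_k$, and Proposition 7 gives $\Gamma\to K_s\vee A_j\subseteq\Gamma^+$. Otherwise the second alternative holds. ∎

## 5. Proofs of Theorems 2(b), 1 and 3

### Proof of Theorem 2(b)

By Lemma 4, an $H$-light graph $\Gamma$ with $d(\Gamma)>\Lambda_r(1/3)$ is $K_r$-free. If $K_r\subseteq H$, then $H\not\to\Gamma$, so Lemma 5 gives $\delta_{\rm lin}(H)\le\Lambda_r(1/3)$. In general, Lemma 5 and Proposition 10 with $k=5$ give $\delta_{\rm lin}(H)\le\Lambda_r(10/29)$.

For the lower bound we adapt the construction for cliques in [5]. Let $D$ consist of a path $u_1u_2u_3$ with equal positive weights, a triangle $v_1v_2v_3$ of null vertices, and the three edges $u_iv_i$. Then $d(D)=1/3$ and $H\to K_r\subseteq K_s\vee D$.

The only triangle of $D$ is $v_1v_2v_3$, and $D-v_1v_3$ is bipartite. Suppose a homomorphism $H\to K_s\vee D$ sends at most two vertices to null vertices. Then the preimage of $D$ is triangle-free, and at most one of its edges maps to $v_1v_3$. So $H$ is pentagonal, contrary to assumption. Lemma 6(a) now gives $\delta_{\rm lin}(H)\ge\Lambda_r(1/3)$. ∎

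### Proof of Theorem 1

We use the following observation.

**(B)** If $R$ is triangle-free, then every $s$-clique of $K_s\vee R$ other than the displayed $K_s$ has a bipartite common neighbourhood.

Indeed, if the clique has one vertex in $R$, its common neighbourhood is a vertex joined to an independent set. If it has two vertices in $R$, its common neighbourhood is a single edge.

Let $F$ be the disjoint union of two copies of $A_k$, with colour classes $F_1,F_2,F_3$. Add a disjoint 5-cycle $yp_1p_2p_3p_4$ and two further vertices:

- $x$, adjacent to the whole 5-cycle and to $F_2\cup F_3$;
- $z$, adjacent to $y$, $p_1$ and $F_1$.

Let $H=H_{r,k}$ be the join of this graph with a clique $K$ of order $r-4$.

The graph $H$ contains $K_s\vee C_5$, so $\chi(H)\ge r$. In $H-xy$, the sets
$$\{x,y\}\cup F_1,\qquad\{p_1,p_3\}\cup F_2,\qquad\{p_2,p_4,z\}\cup F_3$$
are independent. Hence $\chi(H)=r$ and $xy$ is critical. Identifying $x$ with $z$ and using $C_5\to A_k$ shows that $H\to K_s\vee A_k$.

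**Claim.** If $R$ is triangle-free, every homomorphism $f:H\to K_s\vee R$ maps $F$ into $R$.

By (B), $f$ maps $K\cup\{x\}$ onto $K_s$. So $y$, $p_1$, $F_2$ and $F_3$ map into $R$. Since $zyp_1$ is a triangle, $f(z)\notin V(R)$. Since $z$ is adjacent to all of $K$, this forces $f(z)=f(x)$. Therefore $F_1$ also maps into $R$, which proves the claim.

*Lower bound.* We have $H\to K_s\vee D_k$. By the claim and Proposition 9, every such homomorphism sends a vertex of each of the two copies of $A_k$ to the null vertex. Lemma 6(b) gives $\delta_{\rm lin}(H)\ge\Lambda_r(\tau_k)$.

*Upper bound.* Let $\Gamma$ be $H$-light, with $d(\Gamma)>\Lambda_r(\tau_k)$ and $H\to\Gamma$. By Lemma 4, $\Gamma$ is $K_r$-free. The claim and (A) exclude the second alternative of Proposition 10. So $H\to\Gamma\to\Gamma^+$, and Lemma 5 completes the proof. ∎

### Proof of Theorem 3

Add to $H_{r,5}$ a set of $r-2$ new vertices forming a $K_r$ with $x$ and $y$. The new graph is $r$-chromatic, and $xy$ is still critical. A graph containing $K_r$ is not pentagonal. So by Theorem 2(b), the new graph has linear threshold $\Lambda_r(1/3)<\delta_{\rm lin}(H_{r,5})$.

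For the polynomial threshold, let $H=K_s\vee A_{11}$. By [5, Proposition 4.1], a graph has the same polynomial threshold as any subgraph to which it is homomorphic. So the disjoint union of $H$ and $K_r$ has polynomial threshold $\Lambda_r(1/3)$. It suffices to prove
$$\delta_{\rm poly}(H)\ge\Lambda_r(55/164)>\Lambda_r(1/3).$$

In $A_{11}$, the sets $\{0,\dots,4\}$ and $\{16,\dots,20\}$ induce a complete bipartite graph, all of whose edges are inner. Let $Z=\{0,1,16,17\}$, and let $I$ consist of the other six of these vertices. Put $t_i=15$ on $Z$, $t_i=12$ on $I$, and $t_i=0$ elsewhere. Then (4) gives $M=164$, with $w_i=18$ on $Z$ and $w_i=15$ on $I$.

Give each $b\in Z$ three twins $b_a$ of weight $6$, indexed by its three neighbours $a\in I$. Make each $b\in Z$ null and delete all the edges $ab_a$. Call the result $D$. Compared with (3), each $b_a$ loses weight $15$ and each $a\in I$ loses weight $12$. So $d(D)=165/492=55/164$.

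As in Proposition 9, every homomorphism $A_{11}\to D$ uses the 4-cycle on $Z$, including its four edges. By (B), so does every homomorphism $H\to K_s\vee D$.

We now insert a Ruzsa–Szemerédi graph. By Behrend's construction (see [2]), there is a set $S\subseteq[m]$ of size $m^{1-o(1)}$ in which $a_1+a_2+a_3=3a_4$ has only constant solutions. On four copies of $\mathbb Z_{4m}$, take the union of the cycles $(v,v+a,v+2a,v+3a)$ for $v\in\mathbb Z_{4m}$ and $a\in S$. These cycles are edge-disjoint. They are also the only *transversal* 4-cycles, meaning those with one vertex in each copy.

Fix $\eta>0$ and blow up $K_s\vee D$ as in Lemma 6. Between the four null classes, keep only a balanced blow-up of the graph just described. The resulting graph $G$ has minimum degree at least $(\Lambda_r(55/164)-O(\eta))n$. Every copy of $H$ contains one of the $O(n^4/m^2)$ transversal 4-cycles, so $N_H(G)=O(n^h/m^2)$.

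Now lift the natural copy of $H$ in $K_s\vee D$ to $G$, choosing a transversal 4-cycle uniformly and the other vertices uniformly from their classes. Each edge is used with probability $O(m/(|S|n^2))$. Hence $\operatorname{rem}_H(G)\ge m^{-o(1)}n^2$. Letting $m\to\infty$ rules out a polynomial bound, and $\eta$ was arbitrary. ∎

## 6. Proof of Theorem 2(a)

Let $H$ be pentagonal. By (1) and Lemma 5, it suffices to prove the following proposition. It extends the theorem of Häggkvist and Jin [9] that graphs of odd girth at least seven and minimum degree above $n/4$ map to $C_7$.

**Proposition 11.** Let $\Gamma$ be $H$-light with $d(\Gamma)>\Lambda_r(1/4)$. Then either $\Gamma$ is $(r-1)$-colourable, or $\Gamma\to K_s\vee C_7\subseteq\Gamma^+$.

*Proof.* Normalize $\Gamma$, so that $w(V)>s+4/3$. A *link* is the common neighbourhood of a positive $s$-clique. Every link has weight $\ell>4/3$, and every vertex has neighbours of total weight at least $\ell-1>\ell/4$ in it.

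A closed walk of length five is either a 5-cycle or contains a triangle. So lightness gives:

**(∗)** No link contains a closed walk of length five with three consecutive positive vertices.

**Case 1: the positive part of every link is bipartite.** By (T2), $\Gamma^+$ has a proper $(s+2)$-colouring. (For $s=0$ this is the case assumption.) Fix such a colouring. The positive part of each link uses two colours, which we call its *sides*.

Given a link of weight $\ell$, let $N_1(v)$ be the set of positive neighbours of $v$ in it, and let $N_2(v)=\bigcup_{a\in N_1(v)}N_1(a)$. Both sets have weight greater than $\ell/4$.

*Claim.* Let $u$ be any vertex, and let $Q\subseteq N(u)$ be a positive clique with $|Q|\le s$. Then exactly one colour is absent from the union of $Q$ and the set $P$ of positive vertices in $N(Q\cup\{u\})$.

By (G), $Q$ extends to a positive $K_{s+1}$ in $N(u)$, so at most one colour is absent. We find an absent colour by downward induction on $|Q|$.

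Let $|Q|=s$, and suppose that $a,b\in P$ lie on opposite sides of the link $N(Q)$. The four sets $N_1(a),N_2(a),N_1(b),N_2(b)$ cannot be pairwise disjoint. Considering their sides, we see that $a$ and $b$ are joined by a walk of length three on positive vertices of the link. Together with $u$, this contradicts (∗).

Now let $|Q|<s$. For $a\in P$, let $c(a)$ be the absent colour for $Q\cup\{a\}$. If $a,b\in P$ are adjacent, extend $Q\cup\{a,b\}$ to a positive $K_{s+1}$ in $N(u)$. Both $c(a)$ and $c(b)$ equal the colour absent from this clique. So it suffices to show that $P$ is connected.

If $w(P)>2$, any two vertices have a common neighbour in $P$. Otherwise $|Q|=s-1$, since $w(P)>s+1/3-|Q|$. Then $w(P)>4/3$, and $P$ is triangle-free by lightness. Each component of $P$ contains an edge, so it has weight at least $2(w(P)-1)>w(P)/2$. Thus $P$ is connected, which proves the claim.

Apply the claim with $Q=\emptyset$, and give each vertex of $\Gamma$ the colour absent from its positive neighbours. Suppose that adjacent vertices $u,v$ receive the same colour. By (G), they lie in a common link. Their colour is one of the two sides of this link, so $N_1(u)$ and $N_1(v)$ both lie on the other side. By (∗), $N_2(u)\cap N_2(v)=\emptyset$, and hence also $N_1(u)\cap N_1(v)=\emptyset$. This gives four disjoint subsets of the link, each of weight greater than $\ell/4$, which is impossible. So $\Gamma$ is $(s+2)$-colourable.

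**Case 2: the positive part of some link contains an odd cycle.** Let $C$ be a shortest odd cycle there. By (∗), $|C|\ge7$. Each positive vertex of the link has at most two neighbours on $C$, so $|C|\ell/4<2\ell$. Hence $|C|=7$, and $K_s\vee C_7\subseteq\Gamma^+$.

Label $C$ as $(c_i)_{i\in\mathbb Z_7}$ with $c_i\sim c_{i\pm3}$. Let $W$ be the set of positive vertices adjacent to all of $C$. Call a link *special* if it is $N(Q)$ for an $s$-clique $Q\subseteq W$. There is at least one special link, and every special link contains $C$.

*Step 1: every special link $L$ maps to $C_7$.* For $v\in L$, let $P_L(v)$ be the set of $i$ such that $v$ and $c_i$ have a positive common neighbour in $L$.

By (∗), $c_i$ and $c_j$ have no common neighbour in $L$ unless $j-i\in\{0,\pm1\}$. In particular, $L\cap W=\emptyset$. Four neighbourhoods in the positive part of $L$ cannot be pairwise disjoint. So the complement of $P_L(v)$ contains no three pairwise non-consecutive residues. This complement therefore consists of at most one run of length at most four, or of two runs of length at most two. In either case it is covered by two disjoint consecutive pairs.

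Hence $P_L(v)$ contains one of the fourteen triples
$$\alpha_z=\{z-1,z,z+1\},\qquad\beta_z=\{z-3,z,z+3\}\qquad(z\in\mathbb Z_7).$$
The only disjoint pairs among these are $\alpha_z,\alpha_{z\pm3}$ and $\beta_z,\beta_{z\pm2}$. So their disjointness graph consists of two 7-cycles. By (∗), adjacent vertices $u,v\in L$ satisfy $P_L(u)\cap P_L(v)=\emptyset$. Choosing a triple for each vertex gives $\Gamma[L]\to C_7$.

*Step 2: three estimates.* Let $L_0,\dots,L_6$ be the classes of this homomorphism in cyclic order, and let $\ell=w(L)$. The cycle $C$ meets each class once. Choose any vertices $v_j\in L_j$. Each vertex of $L$ is adjacent to at most two of them. So the weights they miss outside $L$ sum to at most $7-5\ell<1/3$. This has two consequences, the second obtained by taking the $v_j$ on $C$.

**(i)** Two adjacent vertices of $L$ together miss weight less than $1/3$ in $W$.

**(ii)** $w(W)\ge w(V)-\ell-(7-5\ell)>s-1/3$.

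We also have:

**(iii)** If $I\subseteq L$ is independent, then $w(L\setminus I)>2/3$.

To prove (iii), it suffices to find two vertices whose neighbourhoods in $L$ are disjoint and avoid $I$. If $I$ meets classes $L_i,L_j$ with $j-i\notin\{0,\pm2\}$, take a vertex of $I$ from each. Otherwise $I\subseteq L_{i-1}\cup L_{i+1}$ for some $i$, and we take $v_{i+3}$ and $v_{i+4}$.

*Step 3: the union $R$ of all special links maps to $C_7$.* For each $v\in R$, choose a special link $L(v)$ containing it, and put $P(v)=P_{L(v)}(v)$. As in Step 1, it suffices to show that adjacent vertices $u,v\in R$ satisfy $P(u)\cap P(v)=\emptyset$.

Suppose that $i$ lies in both sets. There are positive vertices $a\in L(u)$ adjacent to $u$ and $c_i$, and $b\in L(v)$ adjacent to $v$ and $c_i$. By (i) and (ii), the common neighbourhood of $u,a,v,b$ in $W$ has weight greater than $s-1$. By (G), it contains an $s$-clique. The link of this clique contains the closed walk $u,a,c_i,b,v$, contradicting (∗).

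*Step 4: $O=V\setminus R$ is $s$-colourable.* If $s=0$, then $O$ is empty, so let $s\ge1$. Note that $W\subseteq O$. A vertex of $O$ has no $K_s$ among its neighbours in $W$. By (G) and (ii), it misses weight greater than $2/3$ in $W$, and hence less than $1/3$ outside $W$.

Weight $\Gamma[O]$ by $w$ on $W$ and by zero elsewhere. The total weight exceeds $s-1/3$, and every vertex misses weight at most $1$. By (T1), it suffices to show that $\Gamma[O]$ is $K_{s+1}$-free.

If it is not, Lemma 4 gives an $(s+1)$-clique $Q'\cup\{u,v\}\subseteq O$ with $Q'\subseteq W$ and $|Q'|=s-1$. By (G), $Q'$ extends to an $s$-clique $Q\subseteq W$. The vertices $u,v$ together miss weight less than $2/3$ in the special link $N(Q)$. By (iii), they have two adjacent positive common neighbours $a,b$ in $N(Q)$. Then $Q'\cup\{u,v,a,b\}$ is a $K_r$ in $\Gamma$ with at most two null vertices, contradicting lightness.

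Steps 3 and 4 give $\Gamma\to K_s\vee C_7$. ∎

This completes the proof of Theorem 2.
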